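\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title[Time evolution and covariance of the center of mass]{Time evolution and covariance of the center of mass under minimal decay}
\author{Claude}
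\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nerz showed that the constant mean curvature (CMC) spheres of an asymptotically Schwarzschildean time-slice move with the velocity $P/E$ given by its linear momentum and energy. We prove this law for the CMC and the constant spacetime mean curvature (STCMC) foliation in every dimension $n\ge3$, under the borderline decay $o(r^{-(n-2)/2})$ and without parity conditions. For $n=3$, the decay assumption and the error term are sharp. We then show that neither center of mass is covariant in this generality. Slices of the Schwarzschild spacetime at bounded distance from each other can have different centers, and there are vacuum slices of decay order $3/4$ whose centers diverge in every asymptotically flat chart. The order $3/4$ is the threshold for this. Finally, we restore covariance. We construct a locally unique foliation of the spacetime near spatial infinity by codimension two spheres. It involves no choice of slicing, and its centers move with four-velocity asymptotic to $(E,P)/m$.
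\end{abstract}
\maketitle

\section{Introduction and general considerations}
In special relativity, the center of mass of an isolated system with energy $E$, linear momentum $P$ and mass $m=\sqrt{E^2-|P|^2}$ obeys
\begin{equation}\label{law}
 \frac{dz}{dt}=\frac PE,\qquad\text{or, in proper time $\lambda$,}\qquad \frac{d\hat z}{d\lambda}=\frac{(E,P)}m .
\end{equation}
In general relativity, $E$ and $P$ are the quantities of Arnowitt-Deser-Misner (ADM) \cite{ADM}. In $n$ space dimensions, their invariance rests on decay of the metric faster than $r^{-(n-2)/2}$ \cite{Bar,Chr}. The flux integral for the center of mass \cite{RT,BOM} is more delicate and is usually made to converge by the parity conditions of Regge-Teitelboim. We ask how much of \eqref{law} survives at the decay rate needed for $E$ and $P$ alone.

Huisken-Yau \cite{HY} described the center of mass by a foliation near infinity by spheres of constant mean curvature (CMC), see also Ye \cite{Ye}. Their assumptions were weakened by Metzger \cite{Met} and Huang \cite{Hua}. The foliation is now known to exist for every decay order $\tau>\frac{n-2}2$, by Nerz \cite{Ner15} for $n=3$ and by Eichmair-Koerber \cite{EK} for all $n$ with three derivatives of the metric. For $n=3$, Cederbaum-Sakovich \cite{CS} constructed a foliation by spheres of constant spacetime mean curvature (STCMC), which also takes the second fundamental form $K$ into account, see also Tenan \cite{Ten}.

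The first law in \eqref{law} was proven for the CMC leaves of asymptotically Schwarzschildean slices by Nerz \cite{Ner13}, who also indicates in a remark how to pass to $\tau>\frac12$. Cederbaum-Sakovich \cite[Thm.~8.1]{CS} proved it for the STCMC leaves if $n=3$, $\tau>\frac12$ and $K=O_1(r^{-2})$. The survey \cite[Rem.~6 and 7]{CM} announces work of Senthil Velu which removes this last assumption, and further work on boosts. We have not seen either. For a different notion of center, the law is due to Chen-Wang-Yau \cite{CWY}.

Equivariance of the CMC and STCMC centers under boosts is known under the strong parity conditions, see \cite[Rem.~5 and 7]{CM}. Without parity conditions the CMC center can diverge, even for slices of the Schwarzschild spacetime \cite{CN}. The STCMC center repairs the example studied in \cite[Sec.~9]{CS}. Cederbaum-Sakovich conjectured that it converges in suitable coordinates as soon as the energy density has integrable first moments.

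We prove three main results.
\begin{description}
\item[time-slice version]
The CMC and the STCMC leaves move with asymptotic velocity $P/E$ in every dimension $n\ge3$ if $g-\delta=o_2(r^{-(n-2)/2})$, $K=o_1(r^{-n/2})$, and the lapse and the matter decay accordingly (Theorem \ref{evolution}, Corollary \ref{center}). We assume neither a power gain over the critical rate nor any asymptotic symmetry. For $n=3$, the condition on $g$ cannot be weakened to $O_2(r^{-1/2})$, and our error term is attained.
\item[obstructions]
We compute both centers for explicit slices of the Schwarzschild spacetime (Theorem \ref{slices}). They depend on the slice and obey no transformation law under the asymptotic Poincar\'e group. For $\tau=\frac34$ they can diverge in \emph{every} asymptotically flat chart (Corollary \ref{obstructions}). Hence no condition on the coordinates can give the conjectured convergence for all data in the class of \cite{CS}. For vacuum data of order $\tau>\frac34$ with decay of all derivatives, a chart with convergent center does exist (Proposition \ref{threshold}).
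\item[spacetime version]
If $(E,P)$ is timelike, the spacetime is foliated near spatial infinity by a two-parameter family of STCMC spheres which are also time-flat. This family is locally unique and does not refer to a slicing. Its centers satisfy the second law in \eqref{law} asymptotically (Theorem \ref{covariant}). The construction is covariant under all asymptotic Poincar\'e transformations, supertranslations included, again at the borderline rate and without parity conditions (Corollary \ref{covariance}).
\end{description}

Our proofs use Lyapunov-Schmidt reduction, which was applied to CMC spheres in \cite{Ye,EK}. Graphs in the Schwarzschild spacetime were introduced as test cases in \cite{CN}, see also \cite{CG}. The graph functions used there contain only spherical harmonics of degree at most one, whereas our effect comes from degrees two and three. The notion of a time-flat surface is due to Bray-Jauregui \cite{BJ}. The idea of fixing a center of mass frame by distinguished spheres also appears at null infinity \cite{MD} and in perturbations of the Kerr spacetime \cite{KS}.

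\begin{remark}[What is not claimed]
As in \cite{Ner13}, our laws of motion are statements about large leaves. We do not claim that the centers in the spacetime version converge as the radius tends to infinity. All our uniqueness statements are restricted to nearly round spheres. The spacetime version needs four derivatives of the metric, the time-slice version two.
\end{remark}

\section*{Structure of the paper}
Section \ref{notation} contains the definitions. In Section \ref{leaves}, we construct the leaves and compute how they react to a change of the data. The time-slice version is proven in Section \ref{sec:evolution}, the obstructions in Section \ref{sec:slices}, and the spacetime version in Section \ref{sec:covariant}.

\section{Assumptions and notation}\label{notation}
All manifolds, charts and tensors are smooth, and $n\ge3$. Spacetime quantities carry a hat. The Euclidean and Minkowski metrics are $\delta$ and $\eta$, and $r=|x|$. We write $f=o_k(r^a)$ if $\partial^jf=o(r^{a-j})$ for $j\le k$, and likewise $O_k$. Let $S\subset\R^n$ be the unit sphere, with position vector $\omega$, gradient $\nabla$ and Laplacian $\Delta$. We fix $p>n-1$ and set
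\[ c_n:=2(n-1)|S|,\qquad \pr f:=\int_Sf\,\omega\in\R^n . \]
Flux integrals use the Euclidean outer normal $\nu$ and the Euclidean measure.

For a symmetric tensor $h$ and an affine function $V$, we define with Euclidean operators
\[ \U(h,V):=V(\dv h-d\tr h)-h(\partial V,\cdot)+(\tr h)\,dV,\qquad \cR(h):=\dv(\dv h-d\tr h). \]
Thus $\cR$ is the linearized scalar curvature, and
\begin{equation}\label{divU}
 \dv\U(h,V)=V\,\cR(h).
\end{equation}

\begin{definition}[Initial data sets]
Let $(M^n,g,K)$ be an initial data set with a chart $x$ of an end onto $\{r>r_0\}$. Let $R$ be its scalar curvature and
\[ h:=g-\delta,\quad \Pi:=(\tr_gK)g-K,\quad J:=\dv_g\Pi,\quad 2\mu:=R-|K|_g^2+(\tr_gK)^2 . \]
The ADM energy $E$ and linear momentum $P$ are the limits as $\sigma\to\infty$ of
\[ E_\sigma:=\frac1{c_n}\int_{r=\sigma}\U(h,1)(\nu),\qquad P^i_\sigma:=\frac2{c_n}\int_{r=\sigma}\Pi(e_i,\nu). \]
The data have \emph{order} $\tau$ if $h=O_2(r^{-\tau})$ and $K=O_1(r^{-1-\tau})$.
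\end{definition}

We treat both foliations at once. The parameter $\kappa=0$ stands for CMC and $\kappa=1$ for STCMC.

\begin{definition}[Leaves and centers]
A \emph{leaf of radius $\sigma$} is a closed hypersurface $\Sigma\subset M$ with mean curvature
\[ H=\sqrt{(n-1)^2\sigma^{-2}+\kappa(\tr_\Sigma K)^2}. \]
Its \emph{center} is the mean of $x$ over $\Sigma$ with respect to the Euclidean measure.
\end{definition}

\begin{definition}[Admissible data and temporal foliations]\label{admissible}
The data are \emph{admissible} if
\[ h=o_2(r^{-\frac{n-2}2}),\qquad \kappa K=o_1(r^{-\frac n2}),\qquad R=o(r^{-n}), \]
and $E$ exists and is not zero. A family of data, indexed by a compact interval, is admissible if these conditions and the convergence $E_\sigma\to E$ hold uniformly. An \emph{admissible temporal foliation} is a Lorentzian metric $\hat g=-N^2dt^2+g_t$ whose slices form an admissible family in one chart $x$. Our sign convention is $\partial_tg=2NK$.
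\end{definition}

\begin{definition}[Rescaled data]
On $A:=\{\frac14\le|y|\le2\}$, let $h^\sigma(y):=h(\sigma y)$ and $K^\sigma(y):=\sigma K(\sigma y)$, componentwise. We set
\begin{align*}
 \ve_K&:=\|K^\sigma\|_{C^1(A)},\qquad\qquad \ve:=\|h^\sigma\|_{C^2(A)}+\kappa\,\ve_K,\\
 \ve_N&:=\|N(\sigma\,\cdot)-1\|_{C^1(A)}+\kappa\,\sigma^2\|(\partial_tK)(\sigma\,\cdot)\|_{C^0(A)},\\
 \rho&:=\sigma^{n-2}\ve^2+\sigma^n\|R(\sigma\,\cdot)\|_{C^0(A)}+|E_\sigma-E| .
\end{align*}
\end{definition}
For admissible data, $\rho\to0$ as $\sigma\to\infty$. Constants $C$ may depend on $n$, $p$ and on bounds for $|E|$ and $|E|^{-1}$, but not on $\sigma$. Since $|E_\sigma|\le C\sigma^{n-2}\ve$, we have for large $\sigma$
\begin{equation}\label{lower}
 1\le C\sigma^{n-2}\ve,\qquad \ve\le C\rho .
\end{equation}

The last two definitions are needed only in Section \ref{sec:covariant}.

\begin{definition}[Admissible spacetime ends]\label{end}
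Let $0<\theta\le1$. A metric $\hat g=\eta+\hat h$ on $\{\hat x=(t,x):|t|<\theta r,\ r>r_0\}$ is an \emph{admissible spacetime end} if $\hat h=o_4(r^{-(n-2)/2})$, time derivatives included, if its Einstein tensor is $o(r^{-n})$, and if $E$ and $P$ exist on $\{t=0\}$ and satisfy $|P|<\theta E$. We write $\hat P:=(E,P)$ and $m:=\sqrt{E^2-|P|^2}$.
\end{definition}
For $n=3$, such ends arise by the boost theorem \cite{COM} from vacuum data of order $\tau>\frac12$ with $|P|<E$ and sufficiently many decaying derivatives.

\begin{definition}[Rest spheres]
Let $\Sigma$ be a spacelike sphere of codimension two with spacelike mean curvature vector $\vec H$. Let $e_H:=-\vec H/|\vec H|$, let $e_0$ be the future unit normal orthogonal to $e_H$, and define the one-form $\alpha:=\hat g(\hat\nabla e_0,e_H)$ on $\Sigma$. We call $\Sigma$ a \emph{rest sphere of radius $\sigma$} if
\[ |\vec H|=\frac{n-1}\sigma,\qquad \dv_\Sigma\alpha=0 . \]
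\end{definition}
The first equation is the STCMC condition and the second is time-flatness. If $\Sigma$ lies in a slice with future normal $\hat\nu$ and has outer unit normal $\nu_g$ there, then $\vec H=(\tr_\Sigma K)\hat\nu-H\nu_g$. Boosting the frame $(\hat\nu,\nu_g)$ into $(e_0,e_H)$ gives
\begin{equation}\label{alpha}
 |\vec H|^2=H^2-(\tr_\Sigma K)^2,\qquad \alpha=K(\nu_g,\cdot)-d\operatorname{artanh}\frac{\tr_\Sigma K}H .
\end{equation}

\section{The leaves are almost concentric}\label{leaves}
The known existence theorems do not cover Definition \ref{admissible}, so we begin by constructing the leaves.

\begin{proposition}[Existence of the foliation]\label{existence}
For admissible data there are $b,\sigma_0>0$ with the following property. For each $\sigma>\sigma_0$, there is exactly one leaf $\Sigma_\sigma$ of radius $\sigma$ of the form $\{\sigma(1+f(\omega))\omega\}$ with $\|f\|_{W^{2,p}(S)}<b$. It is parametrized by
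\[ \Psi_\sigma(\omega)=\sigma\big(\xi_\sigma+(1+u_\sigma(\omega))\,\omega\big), \]
where $\xi_\sigma=o(1)$, $\pr u_\sigma=0$ and $\|u_\sigma\|_{W^{2,p}}\le C\ve$. These leaves foliate a neighborhood of infinity. In an admissible family, all this holds uniformly and the leaves depend smoothly on the parameter.
\end{proposition}
We denote the center of $\Sigma_\sigma$ by $z_\sigma$. In the settings of \cite{Ner15,CS}, these leaves belong to the classes in which uniqueness is proven there, so we recover the known foliations.

We state the reduction abstractly because it is used again in Section \ref{sec:covariant}.

\begin{lemma}[Reduction]\label{reduction}
Let $\mathcal X,\mathcal Y$ be Banach spaces and $\pr:\mathcal Y\to\R^d$ bounded and linear. Let $\cG_0$ be a smooth map from a neighborhood of $0\in\mathcal X$ to $\mathcal Y$ such that $\cG_0(0)=0$ and $L:=D\cG_0(0)$ is an isomorphism onto $\ker\pr$. For every sufficiently small $b_0>0$, there are $\ve_0,C>0$ with the following property.

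Suppose that $\cG(q,w)$ is smooth in finitely many parameters $q$ and in $w$, and that
\[ \|\cG-\cG_0\|+\|D_w(\cG-\cG_0)\|\le\ve\le\ve_0\qquad\text{for }\|w\|\le b_0 . \]
Then there is a smooth map $w(q)$ with $\|w(q)\|\le C\ve$ such that the zeros of $\cG$ with $\|w\|\le b_0$ are exactly the pairs $(q,w(q))$ with
\[ F(q):=\pr\cG(q,w(q))=0 . \]
If a dot denotes the derivative in one of the parameters and $\dot\cG$ is the partial derivative at $(q,w(q))$, then
\begin{equation}\label{red}
 |F-\pr\cG(q,0)|\le C\ve^2,\qquad \|\dot w\|\le C\|\dot\cG\|,\qquad |\dot F-\pr\dot\cG|\le C\ve\|\dot\cG\| .
\end{equation}
\end{lemma}
\begin{proof}
Fix a bounded projection $\pr^\perp$ onto $\ker\pr$. As $\|D_w\cG-L\|\le C(\ve+\|w\|)$, the map $w\mapsto w-L^{-1}\pr^\perp\cG(q,w)$ is a contraction of the ball $\|w\|\le b_0$. Its fixed point $w(q)$ has norm at most $C\ve$ and is smooth in $q$ by the implicit function theorem. Differentiating $\pr^\perp\cG(q,w(q))=0$ gives the bound on $\dot w$. Since $\pr L=0$, we have $\|\pr D_w\cG\|\le C\ve$ on the segment from $0$ to $w(q)$. This gives the other two estimates.
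\end{proof}

\begin{construction}[The reduced map]\label{construction}
For $|\xi|\le\frac12$ and small $u\in W^{2,p}(S)$ with $\pr u=0$, let $\Sigma(\xi,u):=\{\xi+(1+u(\omega))\omega\}\subset A$. Define
\[ \cF(\xi,u):=H-\sqrt{(n-1)^2+\kappa(\tr_\Sigma K^\sigma)^2}\ \in L^p(S), \]
computed for $\Sigma(\xi,u)$ in the metric $\delta+h^\sigma$. This expression is affine in $\nabla^2u$. Its coefficients are smooth functions of $\omega,u,\nabla u$ and of the values of $h^\sigma,\partial h^\sigma,\kappa K^\sigma$ on the surface. As $W^{2,p}\subset C^1$, the map $\cF$ is smooth. Moreover, $\cF$ and $D_u\cF$ differ from their Euclidean counterparts by $O(\ve)$.

The Euclidean linearization is $L=-(\Delta+n-1)$, an isomorphism between the kernels of $\pr$ in $W^{2,p}$ and $L^p$. Lemma \ref{reduction} therefore yields $u(\xi)$ and $F(\xi)\in\R^n$. They depend also on $\sigma$ and on the parameter of the family. We take $\pr^\perp$ to be the $L^2$-orthogonal projection, so that $u(\xi)$ is smooth by elliptic regularity.
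\end{construction}

\begin{lemma}[Variation of the reduced map]\label{variation}
Fix $\xi$, let $\Sigma:=\Sigma(\xi,u(\xi))$ and $V^i:=y^i-\xi^i$, and vary $(h^\sigma,K^\sigma)$ with velocity $(\dot h,\dot K)$. Then, with norms of the data taken on $A$,
\begin{align*}
 \|\dot u\|_{W^{2,p}}&\le C\big(\|\dot h\|_{C^1}+\kappa\ve_K\|\dot K\|_{C^0}\big),\\
 \Big|\dot F^i+\frac12\int_\Sigma\U(\dot h,V^i)(\nu)\Big|&\le C\big(\ve\|\dot h\|_{C^1}+\kappa\ve_K\|\dot K\|_{C^0}\big).
\end{align*}
\end{lemma}
\begin{proof}
The mean curvature of a fixed hypersurface with second fundamental form $\mathrm{II}$ varies by the standard formula
\begin{equation}\label{Hdot}
 2\dot H=(d\tr\dot h-\dv\dot h)(\nu)-\dv_\Sigma\big(\dot h(\nu,\cdot)^\top\big)-\langle\mathrm{II},\dot h\rangle_\Sigma ,
\end{equation}
in which all quantities, including $\nu$, refer to the current metric. The square root in $\cF$ varies by $O(\kappa\ve_K\|\dot K\|_{C^0}+\kappa\ve_K^2\|\dot h\|_{C^0})$. This bounds $\|\dot\cF\|_{L^p}$, and \eqref{red} gives the first claim.

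The following replacements each cost $O(\ve\|\dot h\|_{C^1})$ after integration: the metric by $\delta$, the form $\mathrm{II}$ by the induced metric, the measure of $S$ by that of $\Sigma$, and $\omega^i$ or $\nu^i$ by $V^i$. The tangential gradient of $V^i$ is $e_i-\nu^i\nu$. Up to such errors, integration by parts gives
\begin{align*}
 2\int_S\dot H\omega^i&=\int_\Sigma V^i(d\tr\dot h-\dv\dot h)(\nu)+\dot h(\nu,e_i-\nu^i\nu)-\nu^i\tr_\Sigma\dot h\\
 &=-\int_\Sigma\U(\dot h,V^i)(\nu).
\end{align*}
The second claim now follows from \eqref{red}.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{existence})]
We have $\cR(h)=R+O(|h||\partial^2h|+|\partial h|^2)$. Hence $\cR(h)=o(r^{-n})$, and $|\cR(h^\sigma)|\le C\sigma^{2-n}\rho$ on $A$. By \eqref{divU}, both $\Sigma=\Sigma(\xi,u(\xi))$ and $\Sigma=S$ satisfy
\begin{equation}\label{fluxes}
 \int_\Sigma\U(h^\sigma,1)(\nu)=\sigma^{2-n}\big(c_nE+O(\rho)\big),\qquad \int_\Sigma\U(h^\sigma,y^i)(\nu)=o(\sigma^{2-n}).
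\end{equation}
For the second statement, note that the integral over $S$ equals
\[ \sigma^{1-n}\int_{r=\sigma}\U(h,x^i)(\nu)=\sigma^{1-n}\Big(O(1)+\int_{r_0+1<r<\sigma}x^i\cR(h)\Big). \]
By \eqref{red} and the computation in Lemma \ref{variation}, carried out at the Euclidean metric,
\begin{equation}\label{F0}
 F^i(0)=-\frac12\int_S\U(h^\sigma,y^i)(\nu)+O(\ve^2)=o(\sigma^{2-n}).
\end{equation}

To differentiate $F$ without losing a derivative, we use two identities for vector fields $W$ and closed hypersurfaces $\Sigma$. Both follow from Cartan's formula:
\begin{equation}\label{cartan}
 \int_\Sigma\partial_jW\cdot\nu=\int_\Sigma\nu^j\dv W,\qquad \int_\Sigma(y\cdot\partial+n-1)W\cdot\nu=\int_\Sigma(y\cdot\nu)\dv W .
\end{equation}
Changing $\xi^j$ amounts to varying the data by $(\partial_jh^\sigma,\partial_jK^\sigma)$, and
\[ \U(\partial_jh^\sigma,V^i)=\partial_j\U(h^\sigma,V^i)-\delta_{ij}\U(h^\sigma,1). \]
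Lemma \ref{variation}, \eqref{divU}, \eqref{fluxes} and \eqref{cartan} therefore give
\begin{equation}\label{DF}
 D_\xi F=\frac{c_n}2\,\sigma^{2-n}\big(E\,\mathrm{Id}+O(\rho)\big),\qquad \|D_\xi u\|_{W^{2,p}}\le C\ve .
\end{equation}
Thus $2\sigma^{n-2}F/(c_nE)$ tends to the identity in $C^1$ on $\{|\xi|\le\frac12\}$. For large $\sigma$, it has a unique zero $\xi_\sigma=o(1)$, which depends smoothly on all parameters. We set $u_\sigma:=u(\xi_\sigma)$.

A small radial graph $f$ over $S$ is, for each small $\xi$, a graph $u=f-\xi\cdot\omega+\dots$ over the unit sphere around $\xi$. The implicit function theorem gives a $\xi$ with $\pr u=0$. Uniqueness thus follows from Lemma \ref{reduction}.

Finally, changing $\log\sigma$ varies the data by $(y\cdot\partial h^\sigma,(y\cdot\partial+1)K^\sigma)$, and
\[ \U(y\cdot\partial h^\sigma,V^i)=(y\cdot\partial+1)\U(h^\sigma,V^i)-\U(h^\sigma,y^i). \]
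The same four facts and $\xi_\sigma=o(1)$ give $\sigma\partial_\sigma F=o(\sigma^{2-n})$ at $\xi_\sigma$. Hence $\sigma\partial_\sigma\xi_\sigma=o(1)$ and $\sigma\partial_\sigma u_\sigma=O(\ve)$. The map $\sigma\omega\mapsto\Psi_\sigma(\omega)$ is therefore the identity up to $o_1(r)$, and so it is a diffeomorphism between neighborhoods of infinity.
\end{proof}

\section{The evolution of the CMC and STCMC center of mass}\label{sec:evolution}
Following \cite{Ner13}, we first express the velocity of a leaf by the quasi-local momentum
\[ \cP_\sigma^i:=\frac2{c_n}\int_{\Sigma_\sigma}\Pi(e_i,\nu)-\sigma\,\nu^iJ(\nu). \]
This step does not require $P$ to exist.

\begin{theorem}[Evolution of the leaves]\label{evolution}
Let $n\ge3$ and $\kappa\in\{0,1\}$, and consider an admissible temporal foliation. Set $\cE:=\sigma^{n-2}\ve_K(\ve+\ve_N)$. For all large $\sigma$ and at every time,
\[ \Big|\partial_tz_\sigma-\frac{\cP_\sigma}E\Big|+\Big\|\partial_t\Psi_\sigma-\frac{\cP_\sigma}E\Big\|_{C^1(S)}\le C\big(\rho\,|\cP_\sigma|+\cE\big). \]
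\end{theorem}

\begin{remark}[Comparison with the asymptotically Schwarzschildean case]
For $\kappa=0$, the theorem imposes no decay on $K$ or $N$. Under the assumptions of \cite[Thm.~4.1]{Ner13}, $\cE$ is bounded by the error term given there. The second term of $\cP_\sigma$ accounts for matter crossing the leaf. Its sign differs from the one printed in \cite{Ner13} and is the one dictated by the continuity equation $\partial_t\mu+\dv J\approx0$.
\end{remark}

\begin{corollary}[Evolution of the center of mass]\label{center}
Assume in addition, uniformly in $t$, that $J=o(r^{-n})$, that $P_\sigma\to P$, and that $\cE\to0$. The last condition holds in particular if
\[ K=o_1(r^{-\frac n2}),\qquad N-1=O_1(r^{-\frac{n-2}2}),\qquad \kappa\,\partial_tK=O(r^{-\frac{n+2}2}). \]
Then $\partial_tz_\sigma\to P/E$ and $\partial_t\Psi_\sigma\to P/E$ uniformly. If $z:=\lim z_\sigma$ exists at one time, then it exists at all times and $\partial_tz=P/E$.

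If, uniformly in $t$, the data have order $\tau>\frac{n-2}2$ and satisfy $N-1=O_1(r^{-\tau})$, $\kappa\partial_tK=O(r^{-2-\tau})$ and $|R|+|J|=O(r^{-2-2\tau})$, then
\begin{equation}\label{rate}
 \partial_tz_\sigma=\frac PE+O(\sigma^{n-2-2\tau}).
\end{equation}
\end{corollary}
By the Einstein evolution equations, the conditions on $\partial_tK$ follow if $\partial^2N$ and the spatial part of the spacetime Ricci tensor decay at the same rate. Thus the corollary contains the law of motion of \cite[Thm.~8.1]{CS}.

\begin{proof}[Proof (of Theorem \ref{evolution})]
The time derivative of the rescaled data is
\[ \dot h=2\sigma^{-1}N(\sigma\,\cdot)K^\sigma,\qquad \dot K=\sigma(\partial_tK)(\sigma\,\cdot). \]
In particular, $\sigma\|\dot h\|_{C^1}\le C\ve_K(1+\ve_N)$ and $\kappa\sigma\|\dot K\|_{C^0}\le\ve_N$. Let $\Pi^\sigma:=\sigma\Pi(\sigma\,\cdot)$ and $J^\sigma:=\sigma^2J(\sigma\,\cdot)$. The definitions of $\U$, $\Pi$ and $J$, together with $V^i=\nu^i+O(\ve)$, give on the rescaled leaf
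\[ \frac\sigma2\,\U(\dot h,V^i)=\Pi^\sigma(e_i,\cdot)-\nu^iJ^\sigma+O\big(\ve_K(\ve+\ve_N)\big). \]
By Lemma \ref{variation},
\[ \sigma\,\partial_tF=-\frac{c_n}2\,\sigma^{2-n}\big(\cP_\sigma+O(\cE)\big). \]
We differentiate $F(\xi_\sigma)=0$ in $t$ and use \eqref{DF}. This yields
\[ \big(E\,\mathrm{Id}+O(\rho)\big)\,\sigma\partial_t\xi_\sigma=\cP_\sigma+O(\cE), \]
so $\sigma\partial_t\xi_\sigma$ satisfies the claimed estimate. By Lemma \ref{variation}, \eqref{DF} and \eqref{lower},
\[ \sigma\|\partial_tu_\sigma\|_{C^1}\le C\big(\ve\,\sigma|\partial_t\xi_\sigma|+\ve_K(1+\ve_N)\big)\le C\big(\rho|\cP_\sigma|+\cE\big). \]
This proves the estimate for $\Psi_\sigma$. The estimate for $z_\sigma$ follows because $z_\sigma/\sigma-\xi_\sigma$ is a fixed smooth function of $u_\sigma\in C^1(S)$.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{center})]
The Euclidean divergence of $\Pi^\sigma$ is $J^\sigma+O(\ve\,\ve_K)$. The divergence theorem between $\Sigma_\sigma$ and $\{r=\sigma\}$ therefore gives
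\[ |\cP_\sigma-P_\sigma|\le C\big(\sigma^n\|J(\sigma\,\cdot)\|_{C^0(A)}+\cE\big). \]
The first statements follow from Theorem \ref{evolution} and integration in $t$. Under the last set of assumptions, $\cR(h)$ and the Euclidean divergence of $\Pi$ are $O(r^{-2-2\tau})$. Hence $\rho$, $\cE$ and $|P_\sigma-P|$ are all $O(\sigma^{n-2-2\tau})$.
\end{proof}

\begin{remark}[Shift]\label{shift}
A shift vector $X$ only moves the coordinates. It adds $-X$ to the velocity of each point of a leaf and so changes $\partial_tz_\sigma$ by $O(\|X(\sigma\,\cdot)\|_{C^1(A)})$.
\end{remark}

\begin{remark}[The decay of the metric is optimal]
Let $n=3$ and take a temporal foliation of order $1$ as in Corollary \ref{center} with $P\ne0$. Introduce the coordinates $\tilde x$ of Denisov-Solov'ev \cite{DS}, given by $x=(1+a|\tilde x|^{-1/2})\tilde x$ with $a\ne0$. Then $\tilde h=O_2(r^{-1/2})$, $\tilde P=P$ and $\tilde E=E+a^2/8$. The leaves and the limit of their velocity are unchanged. So the law fails if $h=o_2(r^{-1/2})$ is replaced by $h=O_2(r^{-1/2})$.
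\end{remark}

\section{Calculating the center of slices of the Schwarzschild spacetime}\label{sec:slices}
In this section, $n=3$. Consider the Schwarzschild spacetime $-N_m^2dt^2+g_m$ of mass $m>0$ in isotropic coordinates. Let $f_2$ and $f_3$ be the Legendre polynomials of degree two and three, evaluated at $x^3/r$. For $0\le\beta<\frac12$, $\gamma\le\beta$ and $|s|\le1$, we define for large $r$
\[ T_s:=r^\beta f_2+s\,r^\gamma f_3,\qquad M_s:=\{t=T_s(x)\}, \]
and use $x$ as a chart of $M_s$.

\begin{theorem}[The center of a graphical slice]\label{slices}
The slices $M_s$ form an admissible family of vacuum data of order $1-\beta$ with $E=m$ and $P=0$. For $s=0$, we have $z_\sigma=0$. Uniformly in $s$,
\[ \partial_sz_\sigma=\big(a_\kappa e_3+o(1)\big)\sigma^{\beta+\gamma},\qquad a_\kappa:=\frac3{35m}\big(10-(1-\kappa)(3-\beta)(6-\gamma)\big)\ne0 . \]
\end{theorem}
\begin{proof}
The induced data are
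\[ g=g_m-N_m^2\,dT_s^2,\qquad K=\partial^2T_s+O_1(r^{\beta-3}+r^{3\beta-4}). \]
As $\beta<\frac12$, we get $g-g_m=o_2(r^{-1})$, $K=o_1(r^{-3/2})$ and $R=O(|K|^2)=o(r^{-3})$. This gives admissibility and $E=m$. The tensor $(\tr\partial^2T_s)\delta-\partial^2T_s$ is divergence free for any smooth extension of $T_s$ to $\R^3$, so $P=0$. For $s=0$, the map $x\mapsto-x$ preserves the data, and uniqueness gives $z_\sigma=0$. We have $a_\kappa\neq0$ because $(3-\beta)(6-\gamma)>10$.

Let $T(y):=T_s(\sigma y)/\sigma$, so that on $A$
\[ T=\sigma^{\beta-1}|y|^\beta f_2+s\,\sigma^{\gamma-1}|y|^\gamma f_3 . \]
Pointwise, $\cF$ is a smooth function of $m/\sigma$, of $\xi$, of the $2$-jet of $u$ (affine in $\nabla^2u$), and of $\partial T$ and $\partial^2T$ on the surface. It is even in $T$, because $g$ is even and $K$ is odd. Let $\mathcal Q(T)$ be its quadratic part in $T$ at $m/\sigma=0$, $\xi=0$, $u=0$. Since $m/\sigma$, $\xi_\sigma$, $u_\sigma$ and $T$ tend to zero, Taylor's formula gives at $(\xi_\sigma,u_\sigma)$
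\begin{equation}\label{taylor}
 \partial_s\cF=\partial_s\mathcal Q(T)+o(\sigma^{\beta+\gamma-2})\quad\text{in }L^p(S),\qquad \partial_s\mathcal Q(T)=O(\sigma^{\beta+\gamma-2}).
\end{equation}

To find $\mathcal Q$, insert $\dot h=-dT^2$ into \eqref{Hdot} on $S$. With $T_r$ the radial derivative, the three terms, signs included, are
\[ (\Delta T+2T_r)T_r-\nabla T\cdot\nabla T_r+|\nabla T|^2,\qquad \nabla T\cdot\nabla T_r+T_r\Delta T,\qquad |\nabla T|^2 . \]
Moreover, $\tr_S\partial^2T=\Delta T+2T_r$. Hence
\[ \mathcal Q(T)=|\nabla T|^2+T_r\Delta T+T_r^2-\frac\kappa4(\Delta T+2T_r)^2 . \]
By parity and axial symmetry, only the mixed terms contribute to $\pr\mathcal Q(T)$, and only in the direction $e_3$. From $\Delta f_2=-6f_2$, $\Delta f_3=-12f_3$ and $\Delta\omega=-2\omega$, we obtain
\[ 2\int_S\omega^3\,\nabla f_2\cdot\nabla f_3=16\int_S\omega^3f_2f_3,\qquad\text{where}\quad\int_S\omega^3f_2f_3=\frac{12\pi}{35}. \]
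Therefore
\begin{align*}
 \pr\mathcal Q(T)&=\frac{12\pi}{35}\big(16-12\beta-6\gamma+2\beta\gamma-2\kappa(3-\beta)(6-\gamma)\big)\,s\,\sigma^{\beta+\gamma-2}e_3\\
 &=-8\pi m\,a_\kappa\,s\,\sigma^{\beta+\gamma-2}e_3 .
\end{align*}
By \eqref{red} and \eqref{taylor}, $\partial_sF=-8\pi m(a_\kappa e_3+o(1))\sigma^{\beta+\gamma-2}$. By \eqref{DF}, $D_\xi F=8\pi m\sigma^{-1}(\mathrm{Id}+o(1))$. So $\sigma\partial_s\xi_\sigma$ has the claimed expansion. The same holds for $\partial_sz_\sigma$, because
\[ \sigma\|\partial_su_\sigma\|_{C^1}\le C\big(\ve\,\sigma|\partial_s\xi_\sigma|+\sigma^{\beta+\gamma-1}\big)=o(\sigma^{\beta+\gamma}).\qedhere \]
\end{proof}

\begin{corollary}[Obstructions]\label{obstructions}
The following hold for the CMC and for the STCMC foliation.
\begin{enumerate}
\item Let $\beta=\gamma=0$. The slices $M_s$ have order $1$, stay at bounded distance from $\{t=0\}$, and have $(E,P)=(m,0)$. Their centers converge to $s\,a_\kappa e_3$, which is $\frac{6s}{7m}e_3$ in the STCMC case. Moreover, for $v\in\R^3$, the deformations
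\[ t=f_2+s\,v\cdot x\qquad\text{and}\qquad t=f_2+s\,(v\cdot x+f_3) \]
of $M_0$ are generated by the same asymptotic boost, but their velocities $\partial_sz_\sigma|_{s=0}$ differ by $a_\kappa e_3+o(1)$.
\item Let $\beta=\gamma=\frac14$. Then $M_1$ is a vacuum slice of order $\frac34$. In every chart $\tilde x$ of its end in which $g-\delta=o_2(|\tilde x|^{-1/2})$, the centers of the leaves satisfy $|\tilde z_\sigma|=(|a_\kappa|+o(1))\sigma^{1/2}$.
\item For every $\tau\in(\frac12,1)$, the error term in \eqref{rate} is attained. The condition $\cE\to0$ in Corollary \ref{center} cannot be replaced by $\cE=O(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Integrate Theorem \ref{slices} in $s$. For fixed $\sigma$, a leaf persists under any small deformation of the slice by \eqref{DF}. Its velocity is linear in the deformation, which gives the statement on boosts.

(2) Theorem \ref{slices} gives the claim in the chart $x$. Both $r$ and $|\tilde x|$ are comparable to the distance from a fixed point, and the Jacobian $\partial\tilde x$ is bounded. The transformation rule for Christoffel symbols reads
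\[ \partial_i\partial_j\tilde x^a=\Gamma_{ij}^k\,\partial_k\tilde x^a-\tilde\Gamma^a_{bc}\,\partial_i\tilde x^b\partial_j\tilde x^c . \]
It gives $\partial^2\tilde x=o_1(r^{-3/2})$. Integrating twice, we find $\tilde x=Bx+o_3(r^{1/2})$ with a constant matrix $B$, which must be orthogonal. The leaves are thus nearly round also in the new chart, so they are the ones singled out there by Proposition \ref{existence}. Their Euclidean measure changes by a factor $1+o(\sigma^{-1/2})$. Hence $\tilde z_\sigma=Bz_\sigma+o(\sigma^{1/2})$.

(3) Let $0<\beta<\frac12$ and $\beta-1\le\gamma<0$. The slices $\{t=s+T_s\}$ foliate a region near infinity. As the spacetime is static, they carry the same data as the $M_s$. The lapse is $1+O_2(r^\gamma)$. The shift and all its scaled derivatives are $O(r^{\beta-1})$, so removing it changes the velocity only by $o(\sigma^{\beta+\gamma})$, see Remark \ref{shift}. The vacuum evolution equations give $\ve_N=O(\sigma^\gamma)$, and so $\cE=O(\sigma^{\beta+\gamma})$. On the other hand, $P=0$ and the velocity is exactly of size $\sigma^{\beta+\gamma}$. Take $\beta=1-\tau$ and $\gamma=-\tau$ for the first claim, and $\gamma=-\beta$ for the second.
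\end{proof}

The slice $M_0$ in (1) violates the parity conditions, so there is no conflict with the results that assume them. We now show that the order $\frac34$ in (2) cannot be raised.

\begin{proposition}[The threshold for convergence]\label{threshold}
Let $n=3$, $\tau>\frac34$ and $E\ne0$. Assume that $\mu=0$ near infinity and that $h=O_k(r^{-\tau})$ and $K=O_k(r^{-1-\tau})$ for all $k$. Then there is a chart of some order $\tau'>\frac12$ in which all large leaves are centered at the origin.
\end{proposition}
\begin{proof}
We may assume $\tau<1$ and fix $\tau'\in(\frac12,2\tau-1)$. Construction \ref{construction} now works in $W^{j,p}$ for every $j\ge2$. Repeated differentiation of the equation for $u(\xi)$ shows that $u$, $F$ and all their derivatives in $(\xi,\log\sigma)$ are $O(\sigma^{-\tau})$. So all derivatives of $G:=\sigma F-8\pi E\xi$ are $O(\sigma^{1-\tau})$.

Since $\cR(h)=O(r^{-2-2\tau})$, the computations leading to \eqref{F0} and \eqref{DF} give $G=O(\sigma^{1-2\tau})$. We use the interpolation inequality
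\[ \|G\|_{C^j}\le C\|G\|_{C^0}^{1-j/l}\|G\|_{C^l}^{j/l} \]
on domains of unit size in $(\xi,\log\sigma)$, with $l$ large. It shows that every derivative of $G$ is $O(\sigma^{-\tau'})$.

Differentiating $8\pi E\xi_\sigma=-G(\xi_\sigma,\sigma)$, we obtain $\xi_\sigma=O_j(\sigma^{-\tau'})$, and hence $z_\sigma=O_j(\sigma^{1-\tau'})$, for all $j$. The radius $\sigma(x)$ of the leaf through $x$ is then $r+O_j(r^{1-\tau'})$. Thus $\tilde x:=x-z_{\sigma(x)}$ is a chart near infinity of order $\tau'$. It translates each leaf by minus its center.
\end{proof}

\section{The evolution of the center of mass without a choice of slicing}\label{sec:covariant}
A sphere in a spacetime has two normal directions. The STCMC condition fixes one of them and leaves the other to the slice, which is the source of Corollary \ref{obstructions}\,(1). Rest spheres fix both. The \emph{center} of a spacelike sphere is the mean of $\hat x$ with respect to the measure induced by $\eta$. We identify $S$ with $\{0\}\times S\subset\R^{1,n}$.

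\begin{theorem}[Evolution of the rest spheres]\label{covariant}
Consider an admissible spacetime end of dimension $n+1\ge4$. Let $\Lambda$ be the boost with $\Lambda\partial_t=\hat P/m$. There are $b,b_1,\sigma_0>0$ and a diffeomorphism $\hat\Psi=\Lambda+o_1(r)$ from $\{(\lambda,x):r>\sigma_0,\ |\lambda|<br\}$ onto an open subset of the spacetime such that the following hold.
\begin{enumerate}
\item Each $\Sigma_{\lambda,\sigma}:=\hat\Psi(\{\lambda\}\times\sigma S)$ is a rest sphere of radius $\sigma$. Uniformly in $\lambda$, the map $\omega\mapsto\hat\Psi(\lambda,\sigma\omega)/\sigma$ differs from $\omega\mapsto\Lambda(\lambda/\sigma,\omega)$ by $o(1)$ in $W^{3,p}$.
\item Let $\Sigma$ be a rest sphere of radius $\sigma>\sigma_0$. If $\Sigma/\sigma$ has a parametrization that is $b_1$-close in $W^{3,p}$ to $\Lambda|_S$, then $\Sigma$ is one of the $\Sigma_{\lambda,\sigma}$.
\item The centers $\hat z_\sigma(\lambda)$ of the $\Sigma_{\lambda,\sigma}$ satisfy, uniformly in $|\lambda|<b\sigma$,
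\[ \partial_\lambda\hat z_\sigma=\frac{\hat P}m+o(1)\qquad\text{as }\sigma\to\infty . \]
The same is true for $\partial_\lambda\hat\Psi(\lambda,\sigma\,\cdot)$ in $C^1(S)$.
\end{enumerate}
\end{theorem}
In particular, $\hat z_\sigma$ is a timelike curve and $\lambda$ is asymptotically its proper time. If $\hat z_\sigma(0)$ converges, then these curves converge locally uniformly to a straight line with tangent $\hat P/m$.

\begin{corollary}[Covariance]\label{covariance}
Let $\tilde x=\Lambda'\hat x+a+\zeta(\hat x)$ be a second chart, where $\Lambda'$ is an orthochronous Lorentz transformation, $a$ is constant and $\zeta=o_3(r)$.
\begin{enumerate}
\item In this chart, the centers of the $\Sigma_{\lambda,\sigma}$ have velocity $\Lambda'\hat P/m+o(1)$. If $\zeta=0$, they are exactly $\Lambda'\hat z_\sigma+a$.
\item If the end is admissible also in this chart, with the transformed energy-momentum $\Lambda'\hat P$, then both charts yield the same spheres for large $\sigma$ and small $|\lambda|/\sigma$.
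\end{enumerate}
\end{corollary}

\begin{remark}[The Schwarzschild spacetime]
The spheres of symmetry are rest spheres by \eqref{alpha}. By uniqueness, they are the spheres of Theorem \ref{covariant}. So every $\hat z_\sigma$ runs along the axis $x=0$, in contrast to the centers in Corollary \ref{obstructions}.
\end{remark}

For the proof, we write the linear parts of the equations as special-relativistic charges. After decreasing $\theta$ slightly and increasing $r_0$, we may extend $\hat h$ smoothly to all of $\R^{1,n}$. Let $\mathsf T$ be the Einstein tensor linearized at $\eta$ in the direction $\hat h$. It is divergence free on $\R^{1,n}$ by the linearized Bianchi identity, and it is $o(r^{-n})$ in $\{|t|<\theta r\}$. On $\{t=0\}$, the linearized Gauss and Codazzi equations read
\begin{equation}\label{constraints}
 \mathsf T_{00}=\tfrac12\cR(h),\qquad \mathsf T_{0i}=-\partial_j\Pi^{\rm lin}_{ij}.
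\end{equation}
Here $h$ is the spatial part of $\hat h$ and $\Pi^{\rm lin}$ is the part of $\Pi$ that is linear in $\hat h$.

Let $D:=\{0\}\times\{|y|\le1\}$. For a Poincar\'e transformation $\Phi$ and a Killing field $Y$ of $\eta$, define
\[ Q_\sigma(\Phi,Y):=\int_{\sigma\Phi(D)}\mathsf T\big(Y(\cdot/\sigma),\hat\nu\big), \]
where the future normal $\hat\nu$ and the measure refer to $\eta$. Let $\mathcal U$ be the component of the identity in the open set of those $\Phi$ with $\Phi(S)\subset\{|t|<\theta r\}$. Since $|P|<\theta E$, we have $\Lambda\in\mathcal U$.

\begin{lemma}[The charges are those of a point particle]\label{charges}
Locally uniformly in $\Phi\in\mathcal U$, as $\sigma\to\infty$,
\[ Q_\sigma(\Phi,Y)\to-\frac{c_n}2\,\eta\big(\hat P,Y(0)\big), \]
and the first derivatives of $Q_\sigma$ with respect to $\Phi$ and $\log\sigma$ tend to zero.
\end{lemma}
\begin{proof}
First let $\Phi$ be the identity. For constant $Y$, the limit follows from \eqref{constraints}, the divergence theorem and $\Pi-\Pi^{\rm lin}=o(r^{1-n})$. If $Y(0)=0$, then $|Q_\sigma|\le C\sigma^{-1}\int_{\sigma D}r|\mathsf T|=o(1)$.

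The current $\mathsf T(Y(\cdot/\sigma),\cdot)$ is conserved. Moving the disc therefore changes the integral by the flux through the hypersurface swept out by its boundary. The rate of this change, with respect to $\Phi$ or $\log\sigma$, is at most $C\sigma^n\sup_{\sigma\Phi(S)}|\mathsf T|=o(1)$. This proves the claim on the $\Phi$-derivative and thus gives the limit on all of $\mathcal U$.

The derivative in $\log\sigma$ has one more term, from the dependence of $Y(\cdot/\sigma)$ on $\sigma$. This term is $-Q_\sigma(\Phi,Y-Y(0))$, which tends to zero by what we have just shown.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{covariant})]
\emph{The equations.}
For small $q=(s,\xi,v)\in\R\times\R^n\times\R^n$, let $\Lambda_v$ be the boost with velocity $v$ and
\[ \Phi_q(\hat y):=\Lambda\big((s,\xi)+\Lambda_v\hat y\big),\qquad \hat h_q:=\Phi_q^*\big(\hat h(\sigma\,\cdot)\big). \]
On a fixed neighborhood of $S$, the $C^4$-norm of $\hat h_q$ is bounded uniformly in $q$ by some $\hat\ve=\hat\ve(\sigma)$ with $\sigma^{n-2}\hat\ve^2\to0$. Let
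\begin{align*}
 \mathcal X&:=\Big\{w=(u,\vartheta)\in W^{3,p}(S)^2:\ \pr u=\pr\vartheta=0,\ \int_S\vartheta=0\Big\},\\
 \mathcal Y&:=W^{1,p}(S)\times\big\{\phi\in W^{-1,p}(S):\ \langle\phi,1\rangle=0\big\},
\end{align*}
and let $\pr:\mathcal Y\to\R^{2n}$ act on each component. For the sphere $\omega\mapsto(\vartheta(\omega),(1+u(\omega))\omega)$ in the metric $\eta+\hat h_q$, with area density $j$ relative to $S$, define
\[ \cG(q,w):=\big(|\vec H|-(n-1),\ j\dv_\Sigma\alpha\big)=\big(|\vec H|-(n-1),\ \dv_S(j\alpha^\sharp)\big). \]
Here $\sharp$ refers to the induced metric. The zeros of $\cG$ correspond, under $\sigma\Phi_q$, to rest spheres of radius $\sigma$.

The quantities $|\vec H|$, $e_0$ and $e_H$ are smooth functions of the $2$-jet of $w$ and of the $1$-jet of $\hat h_q$ on the sphere. As $W^{3,p}\subset C^2$, we have $|\vec H|\in W^{1,p}$ and $\alpha\in L^p$, and $\cG$ is a smooth map into $\mathcal Y$. Its norm involves two derivatives of $\hat h_q$. If $\cG_0$ is the map for $\hat h=0$, then $\cG-\cG_0$ and its derivatives up to order two in $(q,\log\sigma,w)$ are therefore $O(\hat\ve)$.

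\emph{Linearization.}
By \eqref{alpha}, the linearization of $\cG$ at the round sphere in Minkowski space is
\begin{equation}\label{linear}
 \Big(\dot H,\ \dv_S\big(\dot K(\nu,\cdot)-\tfrac1{n-1}\,d\tr_S\dot K\big)\Big),
\end{equation}
where $\dot H$ and $\dot K$ are computed in a slice containing the sphere. For a variation of $w$, we use the slice $y^0=\vartheta(y/|y|)$. Then $\dot K=\partial^2\vartheta$, so $\dot K(\nu,\cdot)=-d\vartheta$ and $\tr_S\dot K=\Delta\vartheta$ on $S$. Hence
\[ D\cG_0(0)w=\Big(-(\Delta+n-1)u,\ -\tfrac1{n-1}\Delta(\Delta+n-1)\vartheta\Big). \]
This is an isomorphism from $\mathcal X$ onto $\ker\pr$. Lemma \ref{reduction} gives $w(q)$ and $F(q)\in\R^{2n}$, and $w$ is $O(\hat\ve)$ in $C^1$ with respect to $(q,\log\sigma)$. By \eqref{red} and the bound on the mixed second derivatives, $F-\pr\cG(q,0)=O(\hat\ve^2)$ in $C^1$.

\emph{The reduced map.}
Up to $O(\hat\ve^2)$ in $C^1$, the value $\cG(q,0)$ is given by \eqref{linear} for the variation $\hat h_q$ of the metric and the slice $y^0=0$. As in Lemma \ref{variation}, testing the first component with $\omega^i$ gives $-\frac12\int_S\U(h_q,y^i)(\nu)$. Since $\Delta\omega^i=-(n-1)\omega^i$, testing the second gives
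\[ \int_S-\dot K(\nu,e_i-\omega^i\nu)+\omega^i\tr_S\dot K=\int_S\Pi_q^{\rm lin}(e_i,\nu). \]
Consider the Killing fields $Y_i:=(\Phi_q)_*(y^i\partial_0+y^0\partial_i)$ and $Y_i':=(\Phi_q)_*\partial_i$. By \eqref{divU}, by \eqref{constraints} applied to $\hat h_q$, and by scaling, the two integrals equal $-\sigma^{2-n}Q_\sigma(\Phi_q,Y_i)$ and $-\sigma^{2-n}Q_\sigma(\Phi_q,Y_i')$. Lemma \ref{charges} and $\sigma^{n-2}\hat\ve^2\to0$ now give
\[ \frac{2\sigma^{n-2}}{c_nm}\,F(q)=F_\infty(q)+o(1),\qquad F_\infty(q):=\frac1m\Big(\eta\big(\hat P,Y_i(0)\big),\ \eta\big(\hat P,Y_i'(0)\big)\Big)_{i=1}^n, \]
in $C^1$ with respect to $(q,\log\sigma)$.

By Lorentz invariance, we may compute $F_\infty$ with $\Lambda=\mathrm{id}$ and $\hat P=m\partial_t$. We find
\[ F_\infty(s,\xi,0)=(\xi,0),\qquad F_\infty(0,0,v)=\big(0,-v+O(|v|^3)\big). \]
So $F_\infty(s,0,0)=0$ for all $s$, and the differential of $F_\infty$ in $(\xi,v)$ at $q=0$ is invertible. Fix a small $b>0$. For large $\sigma$ and each $|s|\le b$, the map $F(s,\cdot,\cdot)$ then has exactly one zero $(\xi,v)$ with $|(\xi,v)|\le b$. This zero is smooth in $(s,\sigma)$ and tends to $0$ uniformly. Since $\partial_sF_\infty(s,0,0)=0$, its derivatives in $s$ and $\log\sigma$ tend to $0$ as well.

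\emph{Conclusion.}
With $q=q(s,\sigma)$ this zero, $(u,\vartheta)=w(q)$ and $s=\lambda/\sigma$, set
\[ \hat\Psi(\lambda,\sigma\omega):=\sigma\,\Phi_q\big(\vartheta(\omega),(1+u(\omega))\omega\big). \]
This map is smooth. Indeed, we may add a rotation $B$ of $\hat h_q$ to the parameters in Lemma \ref{reduction}. By uniqueness, the corresponding solution is $w\circ B$. It thus depends smoothly on $(s,\sigma,B)$ as an element of $W^{3,p}\subset C^0$.

The estimates for $(\xi,v)$ and $w$ give $\hat\Psi=\Lambda+o_1(r)$, statement (1), and the claim on $\partial_\lambda\hat\Psi$ in (3). The claim on $\hat z_\sigma$ follows, because the center depends smoothly on a $C^1$-embedding and commutes with translations and scaling. Any two points in the domain of $\hat\Psi$ are joined within it by a path whose Euclidean length is at most $C$ times their distance. So $\Lambda^{-1}\hat\Psi-\mathrm{id}$ has small Lipschitz constant for large $\sigma_0$, and $\hat\Psi$ is a diffeomorphism onto its image.

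Finally, let $\Sigma$ be as in (2). For each small $q$, the sphere $\Phi_q^{-1}(\Sigma/\sigma)$ is a small graph $w_q$ over $S$. If $\Sigma/\sigma=\Lambda(S)$, then $w_q=(-\xi\cdot\omega,\,-s-v\cdot\omega)$ to first order in $q$. For small $b_1$, the implicit function theorem therefore gives a small $q$ which satisfies the $2n+1$ conditions defining $w_q\in\mathcal X$. By Lemma \ref{reduction}, $w_q=w(q)$ and $F(q)=0$. Hence $\Sigma=\Sigma_{\sigma s,\sigma}$.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{covariance})]
Since $\zeta=o_3(r)$, Theorem \ref{covariant}\,(3) gives $\partial_\lambda(\tilde x\circ\hat\Psi)=\Lambda'\hat P/m+o(1)$ in $C^1(S)$, and so the centers have this velocity too. Poincar\'e transformations preserve the measure induced by $\eta$, which gives the exact statement for $\zeta=0$.

The equations of a rest sphere do not involve a chart. By Theorem \ref{covariant}\,(1), for small $|\lambda|/\sigma$ the rescaled spheres are $W^{3,p}$-close in the new chart to $\Lambda'\Lambda(S)$. This is the unit sphere in the hyperplane orthogonal to $\Lambda'\hat P$. By Theorem \ref{covariant}\,(2), they belong to the family constructed from $\tilde x$. The converse follows by exchanging the charts.
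\end{proof}

\end{document}
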